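\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\KL}{D_{\mathrm{KL}}}
\newcommand{\sgn}{\operatorname{sgn}}
\title{An elementary proof of the Eskenazis--Nayar--Tkocz conjecture\\
on the entropy of cube projections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We give a short, computer-free proof that equal weights maximize the
entropy of a weighted sum of independent uniform variables of fixed
variance, and we identify all cases of equality. The known proofs combine
Pang's Fourier estimates in dimensions at least $150$ with machine
verification below $150$. We replace both, in every dimension at least
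seven, by one induction showing that the score of a sum of uniform
variables is convex on the positive half of its support. Dimensions three
through six follow from a cubic approximation of the score and Pinsker's
inequality. The remaining finite calculations concern one variable and
are written out in two short appendices.
\end{abstract}
\noindent\textbf{Keywords.} Differential entropy; cube projections;
score function; B-splines.\\
\textbf{2020 Mathematics Subject Classification.} 60E15, 94A17, 52A40.

\section{Introduction}
Take independent variables $U_1,U_2,\ldots$, each uniform on $[-1,1]$.
For $a\in\R^n\setminus\{0\}$ put
\[
 S_a=\sum_{i=1}^na_iU_i,\qquad h(S_a)=-\int_\R p_a\log p_a,
 \qquad T_n=\frac{U_1+\cdots+U_n}{\sqrt n},
\]
where $p_a$ is the density of $S_a$. For a unit vector $a$, the variable
$S_a$ is the projection of a random point of the cube onto the direction
$a$. Eskenazis, Nayar and Tkocz \cite[Question~9]{ENT} asked whether its
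entropy is largest on the diagonals. The answer is affirmative.

\begin{theorem}\label{thm:main}
Let $n\ge1$ and let $a\in\R^n$ be a unit vector. Then
$h(S_a)\le h(T_n)$, with equality exactly when
$|a_1|=\cdots=|a_n|=1/\sqrt n$.
\end{theorem}

This theorem is due to Pang \cite{Pang} for $n\ge150$ and was completed
by Vu Khac Ky \cite{Ky}. Our contribution is a simpler proof, which uses
no result from either paper.

\subsection{Earlier proofs and borrowed ideas}
Let $f_n$ be the density of $Z_n=U_1+\cdots+U_n$. On $(-n,n)$ define
\[
 V_n=-\log f_n,\qquad y_n=V_n'.
\]
We call $y_n$ the \emph{score}. Bartczak, Nayar and Zwara
\cite[Section~8.3.1]{BNZ} reduced the entropy inequality to convexity of
$y_n$ on $[0,n)$, and their numerical evidence pointed to the range
$n\ge7$. The reduction rests on averaging squared coefficients in pairs,
as in Lata\l a and Oleszkiewicz \cite{LO}.

\paragraph{The existing proofs.}
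Pang established this convexity for $n\ge150$ by tilting and Fourier
inversion. (We know his paper through the account in \cite{Ky}.) For
$7\le n\le149$, the proof in \cite{Ky} verifies it by computer on more
than five thousand spline intervals. For $3\le n\le6$ it uses octic test
functions, local expansions and interval quadrature. Another
computer-assisted treatment of $n\le149$ is reported by Senge
\cite[Section~10.18.1]{Senge}.

\paragraph{What we take from them.}
We keep the reduction of \cite{BNZ}. Lemma~\ref{lem:moments} below is the
comparison of \cite[Lemma~2.1]{Pang}, with the quartic gain found in
\cite[Section~2]{Ky}; we derive it afresh from an exact identity. Treating
vectors near to and far from the diagonal separately in low dimensions is
also a feature of \cite{Ky}. Beyond this we use standard facts: convolution
preserves log-concavity, it preserves even unimodality, and probability
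densities satisfy Pinsker's inequality
$\KL(p\Vert q)\ge\frac12\|p-q\|_1^2$.

\subsection{Convexity of the score and plan of the proof}
The main step is a direct proof of the following statement, previously
obtained by combining \cite{Pang} with the computation in \cite{Ky}.

\begin{theorem}\label{thm:score}
If $n\ge7$, then $y_n$ is convex on $[0,n)$.
\end{theorem}

The score $y_n$ is a conditional expectation of $y_{n-1}$, and this
conditional expectation sends affine functions to affine functions. A
tangent-line argument then carries convexity from $n-1$ to $n$ on
$[1,n-4]$. On $[0,1]$ we pass from $n-2$ to $n$ instead, and on $[n-4,n)$
the density has at most two terms. For $3\le n\le6$ we replace $V_n$ by a
uniformly close function with a convex derivative. Near the diagonal the
error is smaller than the quartic gain, and elsewhere Pinsker's inequality
controls it. We do not pursue the stability estimates of \cite{Ky}.

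By symmetry and scaling, we assume from now on that
\[
 a_i\ge0,\qquad \sum_{i=1}^na_i^2=n,\qquad
 \delta:=\sum_{i=1}^n(a_i^2-1)^2>0.
\]
We must prove $h(S_a)<h(Z_n)$. The density $f_n$ is even, log-concave,
of class $C^{n-2}$ for $n\ge2$, and
\[
 f_n(x)=\frac1{2^n(n-1)!}\sum_{j=0}^n(-1)^j\binom nj(n-2j-x)_+^{n-1}.
\]

\section{From a convex score to entropy}\label{sec:comparison}
Since $\sum_ia_i<n$, the support of $p_a$ is a compact subset of $(-n,n)$,
and
\begin{equation}\label{eq:gap}
 h(Z_n)-h(S_a)=\int V_n\,(f_n-p_a)+\KL(p_a\Vert f_n).
\end{equation}
To study the integral, we move $a$ to $(1,\ldots,1)$ in at most $n-1$
stages. At each stage, select a largest coordinate $u$ and a smallest
coordinate $v$. Decrease $u^2$ and increase $v^2$ at unit speed in a time
parameter $\tau$, until one of them equals $1$. During the stage
$u\ge1\ge v$, the other coordinates $c_1,\ldots,c_{n-2}$ are fixed, and
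$d\delta/d\tau=-2(u^2-v^2)$.

Let $\xi,\xi'$ have density $\frac34(1-x^2)_+$ and let $R$ have density
$5r^4$ on $[0,1]$. Take these variables independent of each other and of
the $U_i$. Write $k$ for the density of $R(u\xi+v\xi')$.

\begin{lemma}\label{lem:kernel}
The density $z$ of $uU_1+vU_2$ satisfies, in the sense of distributions,
\begin{equation}\label{eq:flow}
 \partial_\tau z=\frac{u^2-v^2}{90}\,k''''.
\end{equation}
Consequently
\begin{equation}\label{eq:kernel}
 f_n-p_a=\frac{\delta}{180}\,\kappa'''',
\end{equation}
where $\kappa$ is an average, along the path, of the densities of
$R(u\xi+v\xi')+\sum_jc_jU_j$. In particular, $\kappa$ is an even unimodal
probability density with compact support.
\end{lemma}
\begin{proof}
The characteristic functions $\sigma$ of $U_1$ and $\psi$ of $\xi$ satisfy
$\sigma'=-t\psi/3$ and $(t^3\psi)'=3t^2\sigma$. Put
$\Lambda(t)=\psi(ut)\sigma(vt)-\sigma(ut)\psi(vt)$. These two relations give
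\[
 \partial_\tau[\sigma(ut)\sigma(vt)]=\frac{t^2}6\Lambda(t),\qquad
 (t^3\Lambda(t))'=\frac{u^2-v^2}3\,t^4\psi(ut)\psi(vt).
\]
The second identity is Lommel's integral for Bessel functions. Integrating
it yields $\Lambda(t)=(u^2-v^2)t^2\widehat k(t)/15$, which proves
\eqref{eq:flow}. Convolve with the law of $\sum_jc_jU_j$ and integrate along
the path, using $(u^2-v^2)\,d\tau=-d\delta/2$, to obtain \eqref{eq:kernel}.
\end{proof}

\begin{lemma}\label{lem:moments}
Let $W$ be an even $C^1$ function on $(-n,n)$, integrable against $f_n$ and
smooth near $0$ on the right. If $W'(x)-bx^3/6$ is convex on $[0,n)$, then
\[
 \int W\,(f_n-p_a)\ge\frac{b\delta}{180}.
\]
\end{lemma}
\begin{proof}
There are constants $\alpha_0,\alpha_2$ and a nonnegative measure $\mu$ on
$(0,n)$ such that
\[
 W(x)=\alpha_0+\alpha_2x^2+\frac{bx^4}{24}
       +\frac12\int(|x|-r)_+^2\,d\mu(r).
\]
By \eqref{eq:kernel}, $\kappa''''$ is bounded, so $\kappa$ is $C^3$.
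Integrated by parts against $\kappa''''$, the functions $1$, $x^2$,
$x^4/24$ and $\frac12(|x|-r)_+^2$ give $0$, $0$, $1$ and
$-2\kappa'(r)\ge0$. Tonelli's theorem, applied to $f_n$ and to $p_a$,
finishes the proof.
\end{proof}

\section{An induction in dimensions seven and above}\label{sec:induction}
Differentiating $f_n=f_j*f_{n-j}$ and using exchangeability, we have, for
$2\le j<n$,
\begin{equation}\label{eq:conditional}
 \E[y_j(Z_j)\mid Z_n=x]=y_n(x),\qquad \E[Z_j\mid Z_n=x]=\frac{jx}n.
\end{equation}
The conditional density here is $f_j(s)f_{n-j}(x-s)/f_n(x)$. We first
record crude bounds for the score.

\begin{lemma}\label{lem:bounds}
For $n\ge3$ and $0\le x<n$,
\[
 \frac{x-1}{n-x}\le y_n(x)\le\frac{n-1}{n-x}.
\]
\end{lemma}
\begin{proof}
Since $\E[U_n\mid Z_n=x]=x/n$ and $f_{n-1}$ is even and unimodal,
\[
 (n-x)f_n(x)=\frac n2\int_{-1}^1(1-t)f_{n-1}(x-t)\,dt\ge nf_{n-1}(x+1).
\]
Differentiating the equality and integrating by parts gives the classical
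B-spline relation $(n-1)f_n(x)+(n-x)f_n'(x)=nf_{n-1}(x+1)$. Therefore
$0\le n-1-(n-x)y_n(x)\le n-x$.
\end{proof}

\subsection{One step on the middle interval}
\begin{lemma}\label{lem:middle}
If $n\ge8$ and $y_{n-1}$ is convex on $[0,n-1)$, then $y_n''\ge0$ on
$[1,n-4]$.
\end{lemma}
\begin{proof}
Fix $x\in[1,n-4]$, and write $x_\pm=x\pm1$, $D=n-x$, $f=f_{n-1}$ and
$y=y_{n-1}$. Let $\ell$ be the tangent line of $y_n$ at $x$. By
\eqref{eq:conditional}, we can subtract an affine function from $y$ to
obtain $\varphi$ such that $F=f\varphi$ satisfies $F*f_1=f_n\cdot(y_n-\ell)$.
Evaluating this identity and its first two derivatives at $x$ gives
\[
 \int_{x_-}^{x_+}F=0,\qquad F(x_-)=F(x_+)=:C,\qquad
 2f_n(x)y_n''(x)=F'(x_+)-F'(x_-).
\]
On $[x_-,x_+]$ the function $\varphi$ is convex and has mean zero for the
weight $f$. Its two endpoint values have the sign of $C$, so $C\ge0$.

The barycenter of this weight is $x-x/n$. Its distance from $x_-$ is $D/n$,
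and its distance from $x_+$ is at most $2$. The tangent lines of $\varphi$
at $x_\pm$ lie below $\varphi$, so they are nonpositive at the barycenter.
Hence
\[
 -f(x_-)\varphi'(x_-)\ge\frac{Cn}D,\qquad f(x_+)\varphi'(x_+)\ge\frac C2.
\]
Since $F'=f\varphi'-yF$, it follows that
\[
 2f_n(x)y_n''(x)\ge C\Bigl[\frac nD+\frac12-y(x_+)+y(x_-)\Bigr].
\]
Lemma~\ref{lem:bounds} gives $y(x_+)\le(n-2)/(D-2)$ and
$y(x_-)\ge(n-2)/D-1$. As $4\le D\le n$, the bracket is at least
\[
 \frac{n(D-4)+4}{D(D-2)}-\frac12\ge\frac{D-2}D-\frac12\ge0.\qedhere
\]
\end{proof}

\subsection{Two steps near the origin}
For $x<1$ the interval $[x-1,x+1]$ meets the negative half-line, where the
score is concave. Adding two summands at once overcomes this.

\begin{lemma}\label{lem:center}
Let $n\ge9$. If $y_7$ and $y_{n-2}$ are convex on the positive halves of
their domains, then $y_n''\ge0$ on $(0,1]$.
\end{lemma}
\begin{proof}
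Fix $x\in(0,1]$ and put
\[
 j=n-2,\quad f=f_j,\quad m=y_n(x),\quad q=m^2+y_n'(x),\quad
 \gamma=\frac{4(j-1)}{j^2},\quad \lambda=\frac{2.7}n.
\]
We begin with the bounds
\begin{equation}\label{eq:center-bounds}
 y_j(s)\le\gamma s\ \ (0\le s\le3),\qquad m\ge\lambda x,\qquad
 q\ge m^2+\lambda,\qquad m^2\le\frac{\lambda x^2}2.
\end{equation}
The first follows from convexity, $y_j(0)=0$, and the upper bound of
Lemma~\ref{lem:bounds} at $j/2$.

Next, $y_7'\ge y_7'(0)=2310/5887>2.7/7$, so $y_7(s)-2.7s/7$ is increasing.
Because $f_{n-7}$ is log-concave, the conditional law of $Z_7$ given $Z_n$
increases with $Z_n$ in the likelihood-ratio order, an observation of Efron
\cite{Efron}. By \eqref{eq:conditional}, $y_n(s)-\lambda s$ is therefore
increasing. This gives the second and third bounds.

Finally, the conditional law of $Z_j$ given $Z_n=x$ lives on $[-3,3]$, and
its density at $s>0$ is at least its density at $-s$. The odd function
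$\gamma s-y_j(s)$ thus has nonnegative conditional mean, so
$m\le\gamma jx/n$. The quantity $16(j-1)^2/(j^2(j+2))$ decreases for $j\ge7$
and is below $1.35$ at $j=7$. Hence $(\gamma j/n)^2\le\lambda/2$, which gives
the fourth bound and also $\gamma^2\le\lambda$. Note too that
$\gamma\le1/2$.

For a continuous function $g$, set $\widetilde g=((gf)*f_2)/f_n$. Since
$f_2(t)=(2-|t|)_+/4$, differentiating twice gives
$4f_n(x)\widetilde g''(x)=\int gf\,d\omega$, where
\[
 \omega=\delta_{x-2}-2\delta_x+\delta_{x+2}
 +\bigl[2m\sgn(s-x)+q(2-|s-x|)\bigr]\mathbf1_{\{|s-x|<2\}}\,ds
\]
and $\delta_t$ is the unit mass at $t$. By \eqref{eq:conditional}, this
integral vanishes for affine $g$, and $\widetilde{y_j}=y_n$. Moreover,
\[
 y_j(s)=y_j'(0)s+\int_0^jg_r(s)y_j''(r)\,dr,\qquad
 g_r(s)=\sgn(s)(|s|-r)_+.
\]
It therefore suffices to prove $K(r):=\int g_rf\,d\omega\ge0$ for $r>0$.
Put $L=2-x$. If $r\ge L$, only the positive measure $\omega|_{(x,x+2]}$
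contributes, and the claim is clear.

Suppose $x\le r\le L$, and write $t=L-r$. For $r<s<L$, the densities of
$\omega$ at $s$ and $-s$ differ by $4m+2qx\ge6\lambda x$. Also $f(s)\ge f(L)$
there, and $f(2+x)\ge e^{-4\gamma x}f(L)$ by \eqref{eq:center-bounds}.
Discarding the positive contribution of $(L,2+x)$, we obtain
\[
 K(r)\ge f(L)\bigl[(t+2x)e^{-4\gamma x}-t+3\lambda xt^2\bigr].
\]
This quadratic in $t$ has nonpositive discriminant, because
\[
 4\sinh^2(2\gamma x)\le16\sinh^2(1)\,\gamma^2x^2\le24\lambda x^2.
\]

Suppose now $r\le x$. We may replace $g_r(s)$ by $g_r(s)-(s-r)$. This
function takes values in $[0,2r]$, vanishes for $s\ge x$, and equals $2r$
at $s=-L$. On $(-L,x)$ the density of $\omega$ is $q(s+L)-2m$, and its
negative part has integral at most $2m^2/q$. Therefore
\[
 K(r)\ge2r\Bigl[f(L)-\frac{2m^2}qf(0)\Bigr].
\]
By \eqref{eq:center-bounds}, $f(L)\ge e^{-L^2/4}f(0)$ and
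$2m^2/q\le2x^2/(2+x^2)\le2x/3$. The function $\frac23xe^{(2-x)^2/4}$
increases on $(0,1]$ to $\frac23e^{1/4}<1$, so $K(r)\ge0$.
\end{proof}

\subsection{The two outer spline intervals}
\begin{lemma}\label{lem:edge}
If $n\ge7$, then $y_n''\ge0$ on $[n-4,n)$.
\end{lemma}
\begin{proof}
Put $d=n-1\ge6$ and $y=y_n$. On $[n-2,n)$ we have $y=d/(n-x)$, which is
convex. On $[n-4,n-2)$ the density is proportional to $A^d-nB^d$, where
$A=n-x$ and $B=A-2$. Differentiation gives
\[
 y'=\frac{y^2}d+\eta,\qquad \eta=\frac{4nd(d-1)(AB)^{d-2}}{(A^d-nB^d)^2},
\]
and then
\[
 y''=\frac{2y^3}{d^2}
 +\eta\Bigl[\frac{2n}d\,y-(d-2)\Bigl(\frac1A+\frac1B\Bigr)\Bigr].
\]
Write $t=B/A\in(0,1/2]$, $\theta=nt^d$, and $y=d\rho/A$, so that
$1-\rho=nt^{d-1}(1-t)/(1-\theta)$. In these variables,
\begin{equation}\label{eq:edge}
 \frac{A^3(1-\theta)^2}d\,y''=2\rho^3(1-\theta)^2
 -(d^2-1)t^{d-3}(1-t)^2\bigl[(d-2)(1+t)-2n\rho t\bigr].
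\end{equation}
Both $t^d$ and $t^{d-1}(1-t)$ are at most $2^{-d}$, while $n2^{-d}\le7/64$
and $n^22^{-d}\le49/64$. Hence
\[
 1-\theta\ge\frac{57}{64},\qquad \rho\ge\frac{50}{57},\qquad
 n(1-\rho)\le\frac{49}{57}<1.
\]
The first term on the right of \eqref{eq:edge} thus exceeds $1.07$. Since
$n\rho\ge d$, the bracket is at most $(d-2)(1-2t)+(d-6)t$. On $[0,1/2]$ we
have $t^3(1-t)^2(1-2t)\le4/729$, with equality at $t=1/3$, and
$t^{d-2}(1-t)^2\le2^{-d}$. The subtracted term is therefore at most
\[
 \frac{d^2-1}{2^d}\Bigl[\frac{256}{729}(d-2)+d-6\Bigr].
\]
This is below $0.77$, $1.04$ and $1.02$ for $d=6,7,8$, respectively, and it
decreases for $d\ge8$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:score}]
Appendix~\ref{app:start} shows that $y_7''\ge0$ on $[0,3]$ and $y_8''\ge0$
on $[0,1]$. Lemma~\ref{lem:edge} completes the case $n=7$, and
Lemmas~\ref{lem:middle} and~\ref{lem:edge} then complete the case $n=8$. For
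$n\ge9$, Lemmas~\ref{lem:center}, \ref{lem:middle} and~\ref{lem:edge} cover
$[0,n)$ by induction.
\end{proof}

\section{Dimensions three through six}\label{sec:small}
One argument handles all four dimensions.

\begin{proposition}\label{prop:small}
If $3\le n\le6$ and $\delta>0$, then $h(S_a)<h(Z_n)$.
\end{proposition}

We use the following cubics $w$ and constants, in which $b=w'''$.
\[
\begin{array}{c|c|c|cccc}
 n&w(x)&x_n&b&\varepsilon&\delta_*&M\\\hline
 3&x(16+x^2)/20&2&3/10&0.021&0.135&13.4\\
 4&x(17+x^2)/28&2.77\ldots&3/14&0.02&0.17&6.1\\
 5&2x(36+x^2)/135&3&4/45&0.02&0.41&2.7\\
 6&5x(36+x^2)/416&4&15/208&0.03&1.13&2
\end{array}
\]
In each row,
\begin{equation}\label{eq:table}
 \varepsilon M<b,\qquad 90\varepsilon^2<b\delta_*.
\end{equation}
Appendix~\ref{app:cubics} checks two properties of these cubics:
\begin{enumerate}
\item[(i)] $y_n(x_n)=w(x_n)$, and $y_n\le w$ just to the left of $x_n$;
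\item[(ii)] on $[0,x_n]$, the values of $E(x)=\int_0^x(y_n-w)$ lie in an
interval of length $2\varepsilon$.
\end{enumerate}
The constant $M$ has the following meaning.

\begin{lemma}\label{lem:tv}
If $3\le n\le6$ and $\delta\le\delta_*$, then
$\|f_n-p_a\|_1\le M\delta/180$.
\end{lemma}
\begin{proof}
The density of $cU_1$ has total variation $1/c$. In \eqref{eq:kernel}, put
one derivative on each of the $n-2$ uniform factors. It then suffices to
show, along the path of Section~\ref{sec:comparison}, that
\begin{equation}\label{eq:norm}
 \frac{\|k^{(6-n)}\|_1}{c_1\cdots c_{n-2}}\le M.
\end{equation}
The bound $\delta\le\delta_*$ persists along that path.

Let $4\le n\le6$. The density of $\xi$ has total variation $3/2$, and
$\E R^{-j}=5/(5-j)$. As $u\ge1$, this gives
\[
 \|k\|_1=1,\qquad \|k'\|_1\le\frac{15}8,\qquad \|k''\|_1\le\frac{15}{4v}.
\]
Every $c_j^2$ is at least $1/3$. Otherwise two squared coordinates would be
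below $1/3$ at the start of the stage, forcing
$\delta>\frac89+\frac{16}{9(n-2)}\ge\frac43$. Now apply
$\log(1+t)\ge t-t^2$, valid for $t\ge-2/3$. Since
$\sum_j(c_j^2-1)\ge-(u^2-1)$,
\[
 \sum_j\log c_j^2\ge-(u^2-1)+(u^2-1)^2-\delta_*\ge-\frac14-\delta_*.
\]
Thus $1/\prod_jc_j\le e^{1/8+\delta_*/2}$. Using also
$v^2\ge1-\sqrt{\delta_*}$ when $n=4$, we obtain \eqref{eq:norm}.

Let $n=3$, and put $s=u+v$ and $d=u-v$. Substitute the trapezoidal density
$z(x)=[(s-|x|)_+-(d-|x|)_+]/(4uv)$ into \eqref{eq:flow} to get
\[
 k''''(x)=\frac{45}{4u^3v^3}\Bigl[\frac{uv}s\mathbf1_{\{|x|<s\}}
 +\frac{uv}d\mathbf1_{\{|x|<d\}}-(s-|x|)_++(d-|x|)_+\Bigr].
\]
On $(0,d)$ this equals $45/(2u^3sd)>0$, and $k'''(0)=0$. On $(d,s)$,
integration from the right gives
\[
 k''(s-t)=\frac{45}{4u^3v^3}\Bigl(\frac{uv\,t^2}{2s}-\frac{t^3}6\Bigr).
\]
So on $[0,s]$ the function $k''$ rises from $k''(0)=-15/(4u^3)$ to the value
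$15/(2s^3)$, attained at $t=2uv/s$, and then falls to $0$. Hence
\[
 \|k'''\|_1=\frac{15}{2u^3}+\frac{30}{(u+v)^3}.
\]
The three numbers $a_i^2-1$ have sum zero, so the smallest is at least
$-\sqrt{2\delta_*/3}=-0.3$ and their median is at least
$-\sqrt{\delta_*/6}=-0.15$. Therefore $v^2\ge0.7$ and $c_1^2\ge0.85$. The left
side of \eqref{eq:norm} is at most
$[7.5+30(1+\sqrt{0.7})^{-3}]/\sqrt{0.85}<13.4$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:small}]
Extend $E$ to an even function that is constant for $|x|\ge x_n$, and put
$W=V_n-E$. Then $W'=w$ on $[0,x_n]$ and $W'=y_n$ on $[x_n,n)$. By (i), $W'$
is continuous at $x_n$ and its slope does not drop there. Since
$x_n\ge n-2$, for $x>x_n$ we have
\[
 y_n''(x)=\frac{2(n-1)}{(n-x)^3}\ge1\ge bx.
\]
Thus $W'-bx^3/6$ is convex on $[0,n)$. Write $\Delta=\|f_n-p_a\|_1$. By (ii),
$E$ is within $\varepsilon$ of a constant. Equation~\eqref{eq:gap},
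Lemma~\ref{lem:moments} and Pinsker's inequality now give
\[
 h(Z_n)-h(S_a)\ge\frac{b\delta}{180}-\varepsilon\Delta+\frac{\Delta^2}2.
\]
If $\delta\le\delta_*$, Lemma~\ref{lem:tv} bounds the right side below by
$(b-\varepsilon M)\delta/180$. If $\delta>\delta_*$, minimizing over $\Delta$
bounds it below by $b\delta_*/180-\varepsilon^2/2$. Both quantities are
positive by \eqref{eq:table}.
\end{proof}

\section{Proof of the entropy inequality}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Vectors with equal coordinate magnitudes give equality, and for $n=1$ there
are no others. For $n=2$, let $r=a_2/a_1\le1$. The trapezoidal density has
entropy
\[
 \log(2a_1)+\frac r2=\log(2\sqrt2)-\frac12\log(1+r^2)+\frac r2.
\]
Its derivative in $r$ is $(1-r)^2/(2(1+r^2))$, so $r=1$ is the unique
maximizer. Proposition~\ref{prop:small} covers $3\le n\le6$.

For $n\ge7$, Theorem~\ref{thm:score} lets us apply Lemma~\ref{lem:moments}
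with $W=V_n$ and $b=0$. By \eqref{eq:gap},
$h(Z_n)-h(S_a)\ge\KL(p_a\Vert f_n)$. This is positive when $\delta>0$,
because \eqref{eq:kernel} shows that the fourth moments of the two densities
differ by $2\delta/15$.
\end{proof}

\section{Checking the computations}
The appendices contain the remaining finite calculations: the signs of a
few explicit polynomials, and eight values of elementary functions. They
can be checked with a pocket calculator.

For the longer polynomials we use one test. A polynomial $Q$ is nonnegative
on $[0,1]$ if, for some $j$, the Taylor coefficients of $Q(t)/(1-t)^j$ are
nonnegative. These coefficients are found by taking partial sums of the
coefficients of $Q$ a total of $j$ times. In each application below, every
round of partial sums ends in a nonnegative number, so only the first
$1+\deg Q$ terms need inspection.

\appendix
\section{The start of the induction}\label{app:start}
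If $f_n$ is proportional to a polynomial $P$ on an interval, then
$y=y_n=-P'/P$ satisfies
\begin{equation}\label{eq:third}
 Py''=2y^3P-3yP''-P'''.
\end{equation}
Where $P''\le0$, any lower bound $y\ge cx\ge0$ may be substituted on the
right.

\paragraph{The score $y_7$ on $[0,1]$.}
Here $P=5887-1155x^2+105x^4-5x^6$ and $P''<0$. With $c=0.39$,
\[
 -P'-cxP\ge x(14-11x^4)\ge0.
\]
Using $y\ge cx$ and $P\ge5887-1155x^2$ in \eqref{eq:third}, we get
$Py''\ge x(182-176x^2)\ge0$.

\paragraph{The score $y_8$ on $[0,1]$.}
Here $P=309248-53760x^2+4480x^4-280x^6+35x^7$ and $P''<0$. With $c=0.345$,
\[
 -P'-cxP\ge x(829-245x^5-13x^7)\ge0.
\]
Using $y\ge cx$ and $P\ge309248-53760x^2$ in \eqref{eq:third}, we get
\[
 Py''\ge x(3763+3356x^2-7350x^3+2757x^4)\ge0,
\]
the last step because $3356x^2+2757x^4\ge6000x^3$.

\paragraph{The score $y_7$ on $[1,3]$.}
With $x=3-2t$, the density is proportional to
\[
 P(t)=57+150t+135t^2+20t^3-45t^4-30t^5+15t^6.
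\]
Then $y_7''$ has the sign of $(P^2P'''-3PP'P''+2P'^3)/60$, where primes now
refer to $t$. The coefficients of this polynomial, in increasing degree, are
\begin{gather*}
 3573,\ 20403,\ 36225,\ 104055,\ 176925,\ -17325,\ -322525,\ -212895,\\
 180675,\ 185325,\ -29925,\ -45675,\ 7875,\ 4725,\ -3375,\ 675.
\end{gather*}
The only negative partial sums are the eighth and ninth, $-211564$ and
$-30889$. The sixth, $323856$, outweighs both together. The test therefore
succeeds with $j=2$.

\section{The four cubic approximations}\label{app:cubics}
We verify (i) and (ii) of Section~\ref{sec:small}. In each dimension we find
the sign of $E'=y_n-w$ and evaluate
\[
 E(x)=\log\frac{f_n(0)}{f_n(x)}-\int_0^xw
\]
at its turning points. Three of these points are irrational. We enclose each
in an interval of length at most $0.01$ on which $|E'|<0.01$, so that
evaluating $E$ at an endpoint costs at most $10^{-4}$.

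\paragraph{Dimension three.}
The density is $(3-x^2)/8$ on $[0,1]$ and $(3-x)^2/16$ on $[1,3]$. On these
intervals $E'$ equals, respectively,
\[
 \frac{x(x^4+13x^2-8)}{20(3-x^2)},\qquad
 \frac{(x-2)(x^3-x^2+14x-20)}{20(3-x)}.
\]
The cubic factor is increasing. So $E$ decreases up to a point with
$x^2\in(0.58,0.59)$, increases up to a point in $(1.37,1.38)$, and decreases
up to $x_3=2$. To five decimal places,
\[
 E(\sqrt{0.59})=-0.02137,\qquad E(1.38)=0.01981,\qquad E(2)=-0.00824.
\]
Hence $-0.0215<E<0.02$.

\paragraph{Dimension four.}
The density is proportional to $32-12x^2+3x^3$ on $[0,2]$ and, with the same
constant, to $(4-x)^3$ on $[2,4]$. On these intervals $E'$ equals,
respectively,
\[
 \frac{x(2-x)\,[64-94x+36x^2+3x^2(1-x)^2]}{28(32-12x^2+3x^3)},\qquad
 \frac{(x-2)(x^3-2x^2+13x-42)}{28(4-x)}.
\]
The first expression is nonnegative, since $94^2<4\cdot64\cdot36$. The cubic
factor in the second is increasing, and we define $x_4\in(2.77,2.78)$ to be
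its root. Thus $E$ increases on $[0,2]$ and decreases on $[2,x_4]$. From
$E(2)=0.02915$ and $E(2.77)=-0.01023$ we get $-0.0104<E<0.0292$.

\paragraph{Dimension five.}
On $[0,1]$ the density is proportional to $115-30x^2+3x^4$, and $-E'$ has the
sign of $x(90-155x^2+78x^4+3x^6)$. This is nonnegative, since
$155^2<4\cdot90\cdot78$. On $[1,3]$ put $x=1+2t$. The density is proportional
to $(2-t)^4-5(1-t)^4$, and $-E'$ has the sign of
\[
 (1-t)(2+11t+200t^2-420t^3+200t^4-16t^5+32t^6).
\]
Three rounds of partial sums for the last factor give
$2,17,245,266,280,271,271$. So $E$ decreases on $[0,3]$, from $0$ to
\[
 E(3)=\log\frac{115}8-\frac{27}{10}>-0.0346.
\]

\paragraph{Dimension six.}
On $[0,2]$ the density is proportional to $1056-240x^2+30x^4-5x^5$. With
$x=2t$, the derivative $E'$ has the sign of
\[
 t(1-t)(3+3t-12t^2+14t^3-7t^4+2t^5-t^6).
\]
On $[2,4]$ put $x=4-2t$. The density is proportional to $(1+t)^5-6t^5$, and
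$-E'$ has the sign of
\[
 t(1-t)(1+2t-3t^2+18t^3-19t^4+6t^5-t^6).
\]
Two rounds of partial sums for the last factors give $3,9,3,11,12,15,17$ and
$1,4,4,22,21,26,30$. Thus $E$ increases on $[0,2]$ and decreases on $[2,4]$,
with
\[
 E(2)=\log\frac{33}{13}-\frac{95}{104}<0.0181,\qquad
 E(4)=\log66-\frac{55}{13}>-0.0412.
\]

In all four cases $E'$ vanishes at $x_n$ and is nonpositive just before it,
and the range of $E$ has length less than $2\varepsilon$. This proves (i)
and (ii).

\end{document}
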